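# Directed animals and noisy cellular automata: differential transcendence of the invariant density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the binary probabilistic cellular automaton in which each cell computes the conjunction of its two neighbours, up to random errors. Its stationary density is the generating function of directed animals by area and perimeter. We prove that along a class of one-parameter families, which includes symmetric noise, this density satisfies no algebraic differential equation. We deduce that the area generating function of directed animals on the honeycomb lattice is not algebraic, not D-finite, and not even differentially algebraic. The proof shows that large triangular droplets make the small-noise expansion diverge at a rate that no such equation allows.

The invariant law of a probabilistic cellular automaton (PCA) is rarely known. The classical solved cases have a product or a Markovian form. For PCA with memory two, Casse and Marcovici [3] found further, non-Markovian examples by rotating space-time diagrams. One motivation is the enumeration of directed animals: Markovian invariant laws give their area generating functions on the square and triangular lattices, which are algebraic [6, 1, 13]. Recording the perimeter leads to an equally simple PCA, for which no description of the invariant law is available [3, Section 5.2].

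In this article, we show that the difficulty is intrinsic. The stationary density of that PCA, as a function of one noise parameter, solves no algebraic differential equation. This excludes algebraic and hypergeometric functions, elliptic and modular functions, Painlevé transcendents, and their compositions.

The result answers a question about the honeycomb lattice that goes back to Dhar, Phani and Barma [7]. They guessed the number of directed animals on the square and triangular lattices, but found no formula on the honeycomb lattice. Conway, Brak and Guttmann [4] found no algebraic equation from a much longer series. Guttmann and Conway [8] then gave numerical evidence that a refinement in two variables is not D-finite.

Rechnitzer [16] proved two-variable statements of that kind for self-avoiding polygons and for directed bond animals. They do not imply the corresponding statements in one variable. Some one-variable series of animals are known not to be D-finite because an exact formula is available [2]. To our knowledge, even the transcendence of the honeycomb series was open.

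Section 2 gives a criterion for differential transcendence, in the line of the theorems of Maillet, Ramis and Malgrange on formal solutions (see [14, 15]). Sections 3 and 4 apply it to the small-noise expansion, and Section 5 draws the consequences. The idea that droplets prevent analyticity is classical, and was made rigorous by Kunz and Souillard [12] and by Isakov [9]. Here the droplets come with alternating signs, so the main task is to rule out their cancellation. This is done in the last section, using cluster expansions [11, 17] and a renewal decomposition of the kind used for low-temperature interfaces [5].

## 1. Definitions and presentation of the results

### 1.1 Introductory example

Let $X,Y\ge0$ with $X+Y<1$. Consider the PCA on $\{0,1\}$ with kernel
$$T(a,b;1)=Y+X\,ab .$$
Up to the names of the parameters, it is the PCA $\tilde B_S$ of [3]. For $X=1-2\varepsilon$ and $Y=\varepsilon$, each cell computes $ab$ and errs with probability $\varepsilon$. We call this case the *noisy AND*.

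Index the past of a cell by $\mathbb N^2$, so that the cell $p$ reads $p+e_1$ and $p+e_2$. A *directed animal* is a finite set $A\subset\mathbb N^2$ whose points can all be reached from $0$, within $A$, by steps $e_1,e_2$. Its *perimeter* is $P(A)=(A+\{e_1,e_2\})\setminus A$. We allow $A=\emptyset$, with $P(\emptyset)=\{0\}$.

Each cell is independently a gate, a one or a zero, with probabilities $X$, $Y$ and $1-X-Y$. Explore the past of $0$ through the gates. Almost surely the exploration finds a zero or stops. So the PCA is ergodic, and its stationary density of ones is (see [1, 13])
$$G(X,Y)=\sum_A X^{|A|}Y^{|P(A)|}.$$
In particular, this series is holomorphic on $\{|X|+|Y|<1\}$.

### 1.2 The honeycomb lattice

Cut the unit square with lower left corner $p$ along its antidiagonal, into a lower triangle $\Delta_p$ and an upper triangle $\nabla_p$. These triangles are the vertices of the honeycomb lattice, directed by
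$$\Delta_p\to\nabla_p\to\Delta_{p+e_1},\ \Delta_{p+e_2}.$$
We call $\nabla_{p-e_1}$ and $\nabla_{p-e_2}$ the *parents* of $\Delta_p$. They share the vertex $p$.

Let $H(x)=x+x^2+2x^3+3x^4+6x^5+11x^6+\cdots$ count the directed animals of this graph rooted at $\Delta_0$, by number of vertices. Given the set $A$ of those $p$ for which $\nabla_p$ is occupied, the $\Delta_p$ with $p\in A$ are forced and those with $p\in P(A)$ are free. This gives the known identity
$$1+H(x)=G(x^2,1+x).\tag{1}$$

### 1.3 Results

A function or a formal series $f(t)$ is *differentially algebraic* if $R(t,f,f',\dots,f^{(m)})=0$ for some nonzero complex polynomial $R$. We consider the following families.

**Cond. 1:** $Y=\varepsilon$, and $X$ is a real polynomial in $\varepsilon$ with $X=1-2\varepsilon+O(\varepsilon^2)$.

**Theorem 1.** *Under Cond. 1, the density $g(\varepsilon)=G(X(\varepsilon),\varepsilon)$, defined for small $\varepsilon>0$, is not differentially algebraic.*

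**Theorem 2.** *The series $H$ is not differentially algebraic. In particular, the numbers of directed animals on the honeycomb lattice satisfy no linear recurrence with polynomial coefficients.*

**Corollary 3.** *For transcendental $\varepsilon\in(0,1/2)$, the invariant law of the noisy AND is not a function of a finite stationary Markov chain. In particular, it is not Markovian of any order.*

These statements depend on the curve, since $G(x,1)$ is algebraic. They do not exclude formulas in terms of $q$-series, and we do not treat the triangular-lattice PCA $\tilde B_T$ of [3].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Differentially algebraic series

The *Borel transform* of $\sum a_nu^n$ is $\sum a_n\zeta^n/n!$.

**Proposition 4.** *If a formal series is differentially algebraic and its Borel transform is entire, then this transform has finite order.*

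For the Bell numbers, whose Borel transform is $\exp(e^\zeta-1)$, this recovers a theorem of Klazar [10].

*Proof.* Let $f=\sum a_nu^n\neq0$ and $\theta=u\,d/du$. It suffices to show that $|a_n|\le C^{n+1}(n!)^\sigma$ for some $\sigma<1$.

Choose a nonzero polynomial $R(u,y_0,\dots,y_m)$ that vanishes at $y_j=\theta^jf$ and has minimal total degree $d$ in the $y_j$. By minimality, the series
$$\frac{\partial R}{\partial y_j}(u,f,\dots,\theta^mf)=\sum_ic_{ij}u^i$$
are not all zero. Among the pairs with $c_{ij}\ne0$, let $(i_0,j_0)$ maximize first $j-i$ and then $i$. Fix $\sigma\in(\frac m{m+1},1)$, and an integer $N$ with $\sigma N>d(m+1)+i_0$.

Expand $R$ around the Taylor polynomial of $f$ of degree $N-1$, and extract the coefficient of $u^{n+i_0}$. For large $n$,
$$|a_n|\le C\sum_{(i,j)}n^{j-j_0}|a_{n+i_0-i}|+Cn^{dm}\sum_{r=2}^d\ \sum_{n_1,\dots,n_r}|a_{n_1}\cdots a_{n_r}|.\tag{2}$$
The first sum is over a fixed finite set of pairs $(i,j)\ne(i_0,j_0)$ with $c_{ij}\neq0$ or $i\ge N$. In the second, all $n_l\ge N$ and $n-C\le\sum n_l\le n+i_0$.

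Let $0<\delta\le\delta_0<1$, and let $n_0$ satisfy $\delta_0n_0\ge n_0^\sigma$. Put $b_n=r_1\cdots r_n$, where
$$r_n=\max(n^\sigma,\delta_0n)\quad(n\le n_0),\qquad r_n=\max\big(r_{n_0}(n/n_0)^\sigma,\delta n\big)\quad(n>n_0).$$
Since $b_n\ge\delta^nn!$ and the Borel transform is entire, $M(\delta)=\sup_n|a_n|/b_n$ is finite and continuous in $\delta$. The number $M_0=M(\delta_0)$ does not depend on $n_0$.

Assume $M(\delta)\le2M_0$ and $n>n_0$. We bound the terms of (2).

- Those with $i\le i_0$ are at most $C(\delta_0+1/n)M_0b_n$, by the choice of $(i_0,j_0)$ and because $r_l\le\delta_0l$ for $l\ge n_0$.
- Those with $i>i_0$ are $o(b_n)$, because $r_l\geq l^\sigma$ and $j-j_0\le\min(m,i-i_0-1)<\sigma(i-i_0)$.
- Since $r_l/l^\sigma$ is nondecreasing, $b_{n_1}\cdots b_{n_r}\le b_s\binom sN^{-\sigma}$ with $s=\sum n_l$. So the last sum contributes $O(n^{d(m+1)+i_0-\sigma N}b_n)=o(b_n)$.

These bounds are uniform in $\delta$ and $n_0$. Choosing $\delta_0$ small and then $n_0$ large gives $|a_n|\le M_0b_n$ for $n>n_0$. The same holds for $n\le n_0$ by definition.

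Thus $M(\delta)\le2M_0$ implies $M(\delta)\le M_0$. By continuity, $M(\delta)\le M_0$ for all $\delta$. Letting $\delta\to0$ gives the required bound. ∎

## 3. Hulls and holes

We assume Cond. 1 and set $u=-\varepsilon$, so that $Y=-u$ and $X=1+2u+O(u^2)$.

Represent an animal $A$ by the triangles $\nabla_p$ for $p\in A$ and $\Delta_p$ for $p\in A\cup P(A)$. The sets obtained are exactly the finite sets of triangles that contain $\Delta_0$ and satisfy:

- (a) each $\nabla$ of the set has its three neighbours in the set;
- (b) each $\Delta_p$ of the set with $p\ne0$ has a parent in the set.

The weight of such a set is $X^{\#\nabla}Y^{\#\Delta-\#\nabla}$.

Orient each edge so that its triangle $\Delta$ is on the right. It becomes one of the steps
$$\mathsf U=(0,1),\qquad \mathsf D=(1,-1),\qquad \mathsf L=(-1,0).$$
A closed word in these letters contains each of them the same number $k$ of times. We call $k$ its *size*. There are at most $27^k$ closed words of size $k$.

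Our set of triangles is connected through edges, so each component of its complement is bounded by a simple cycle. The outer cycle, read from the origin, is the *hull*. By (a) and (b), hulls are exactly the simple clockwise closed words with no factor $\mathsf{LU}$, except across the base point. They lie in the quadrant. A hull $\gamma$ of size $k$ encloses $\operatorname{area}(\gamma)-k/2$ triangles $\nabla$.

The bounded components are the *holes*. Thus a hole $O$ is the interior of a simple counterclockwise closed word, of size $k(O)$, such that no $\Delta$ outside $O$ has both parents in $O$.

- Two holes are *compatible* if they share no triangle and no $\Delta$ has a parent in each.
- A hole is *admissible* for $\gamma$ if it lies inside $\gamma$, and no $\Delta$ has one parent in it and one outside $\gamma$.

The total weight of the animals with hull $\gamma$ is then the polynomial
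$$w_\gamma(u)=Y^kX^{\operatorname{area}(\gamma)-k/2}\,\Xi(\gamma),\qquad \Xi(\gamma)=\sum\ \prod_OY^{k(O)}X^{-\#\nabla(O)},\tag{3}$$
where the sum is over the families of pairwise compatible admissible holes.

Fix a small constant $\eta>0$. A letter of a closed word of size $k$ is *wrong* if it differs from the letter in the same position of $\mathsf U^k\mathsf D^k\mathsf L^k$. The word is *good* if it has at most $\eta k$ wrong letters.

**Lemma 5.** *Every hull has area at most $k^2/2$. There is $\delta>0$ such that every hull of area at least $(\frac12-\delta)k^2$ is good.*

*Proof.* Let $N_{\mathsf{ab}}$ count the pairs formed by a letter $\mathsf a$ and a later letter $\mathsf b$. Exchanging adjacent steps shows that
$$k^2/2-\operatorname{area}=N_{\mathsf{DU}}+N_{\mathsf{LD}}-N_{\mathsf{LU}}.$$
Multiplied by $k$, the right side counts the triples of letters, one of each kind, that are not in the cyclic order $\mathsf{UDL}$. This proves the first claim.

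Suppose that $\operatorname{area}/k^2\to1/2$ along a sequence of hulls. If $k$ stays bounded, they are eventually triangles. Otherwise, along a subsequence, the rescaled positions of the three letters converge to three measures on the circle. These add up to Lebesgue measure, and almost every triple is in the right cyclic order. So they are carried by three consecutive arcs. The limiting triangle lies in the quadrant and starts at the origin, so the arc of $\mathsf U$ starts at the base point. The proportion of wrong letters therefore tends to $0$. ∎

**Lemma 6.** *If $|X|+|Y|\le1$, then $|w_\gamma|\le|u|^k$. For all small complex $u$,*
$$|w_\gamma(u)|\le(C|u|)^k\exp\Big(\operatorname{area}(\gamma)\big((\operatorname{Re}u)^++C|u|^2\big)\Big).$$

*Proof.* For the first bound we may take $X,Y\ge0$. Then $w_\gamma$ is the probability of an event that requires $k$ given cells to be ones, one for each step $\mathsf D$.

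For the second, fix the holes of size at least $2$. Let $j$ be their total size and $b$ the number of remaining triangles $\nabla$. Holes of size $1$ are single triangles $\nabla$, and $b+O(k+j)$ of them are available. Two of them are incompatible only if they are consecutive on an antidiagonal.

The recursion $Z_i=Z_{i-1}+(Y/X)Z_{i-2}$ shows that a chain of $i$ such triangles contributes $\exp(i(Y+O(u^2)))$. After summing over the single holes, the weight is therefore at most
$$(C|u|)^{k+j}\exp\big(b(\operatorname{Re}u+C|u|^2)\big).$$
Finally, the sum of $(C|u|)^j$ over the families of larger holes is at most $\exp(C|u|^2\operatorname{area}(\gamma))$. ∎

Since $u^k$ divides $w_\gamma$, the sum $\hat g=\sum_\gamma w_\gamma$ is a formal series in $u$. For small $\varepsilon$ with $|\arg\varepsilon|\le\pi/6$ we have $|X|+|Y|<1$. By Lemma 6, $\hat g$ is the asymptotic expansion of $g$ in this sector. Such expansions can be differentiated, so **if $g$ is differentially algebraic, then so is $\hat g$**.

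The Borel transform of $\hat g$ is
$$B(\zeta)=\sum_\gamma\frac1{2\pi i}\oint w_\gamma(u)\,e^{\zeta/u}\,\frac{du}u ,\tag{4}$$
where each integral may be taken on its own circle around $0$. Taking $|u|=1/k$ in Lemma 6 shows that $B$ is entire.

## 4. Growth of the Borel transform

### 4.1 Marked hulls

A *crossing* is a step whose endpoints are separated by the line $x-y=1/2$. Its sign is $+$ for a $\mathsf D$ and $-$ otherwise. In a good word, the signs of the crossings among steps $k+1,\dots,2k$ add up to $1$. A *good marked word* is a good word together with one of these crossings.

The *index* of a marked word is the value $n$ of $x+y$ at the end of the marked step. That point divides the word into a *left part* and a *right part*. Write $(x,y)$ for the midpoint of a step. Counting letters, and integrating $-x\,dy$ on the left and $y\,dx$ on the right, we get
$$k-n=\#\{\text{left }\mathsf L\}+\#\{\text{right }\mathsf U\},\tag{5}$$
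$$\operatorname{area}=\frac{n^2}2-\sum_{\text{left }\mathsf U}x-\sum_{\text{right }\mathsf L}y+\sum_{\text{left }\mathsf L}x+\sum_{\text{right }\mathsf U}y .\tag{6}$$
For small $\eta$, a good marked word has $0.9k\le n\le k$. It also has $x\le0.51n$ on its left part and $y\le0.51n$ on its right part.

Let $t_n(u)$ be the sum of $\pm w_\gamma(u)$ over the good marked hulls of index $n$, with the sign of the marked step. We need it in the following regime.

**Cond. 2:** $n\to\infty$, $u\to0$, $\arg u\to0$, and $e^{-n\operatorname{Re}u}/|u|$ stays in a compact subset of $(0,\infty)$.

In this regime $|u|\sim(\log n)/n$. The next proposition is proved in Section 6.

**Proposition 7.** *There are a function $h=u+h_2u^2+O(u^3)$ and constants $c_0,\dots,c_3$ with the following property. Put $\tilde Y=-ue^{-h/2}$ and $\rho=\tilde Ye^{hn}$. Under Cond. 2,*
$$t_n(u)=h\,\tilde Y^n\exp\Big(\frac{hn^2}2+\frac{\pi^2}{3h}+\frac2he^{-hn/2}(\rho-1)+c_0+c_1hn+c_2\rho+\frac{c_3}\rho+o(1)\Big).$$

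### 4.2 The saddle point

For large $\lambda$, choose $w$ with $\operatorname{Re}w=\lambda$ and $\operatorname{Im}w+\arg w=\pi$, where $0<\operatorname{Im}w<\pi$. Put
$$K=-we^w=|w|e^\lambda,\qquad \zeta=w+\frac{w^2}2-\frac{\pi^2}3 .$$
This choice compensates for the alternating signs of the droplets.

**Proposition 8.** *For large $\lambda$, we have $|B(\zeta)|\ge\exp(K-C\lambda^2)$.*

*Proof.* On the circle $u=(w/n)e^{i\varphi}$, $|\varphi|\le\pi$, we have $|u|^n=(K/n)^ne^{-n\lambda}$. Moreover, both $\operatorname{Re}(\zeta/u)$ and $n^2\operatorname{Re}u/2$ equal $\frac12n\lambda\cos\varphi+O(n)$.

*Negligible hulls.* Hulls with $k\le\lambda^2$ contribute $\exp(O(\lambda^3))$ to (4), as the circle $|u|=1/\lambda$ shows. For larger $k$, use the circle above with $n=k$. By Lemma 6, the hulls of size $k$ contribute at most $(CK/k)^ke^{C\lambda^2}$. By Lemma 5, those that are not good gain a factor $e^{-\delta k\lambda}$. So the hulls that are not good, or have $k\le K^{0.9}$, contribute $e^{o(K)}$ in total.

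Replace each remaining hull by the signed sum of its markings, and integrate each term on the circle associated with its index $n$. By (5) and (6), its area is at most $n^2/2+0.51n(k-n)$. Also $|u|e^{0.51n|u|}\le1$. The terms of index $n$ therefore have total modulus at most
$$(CK/n)^n\exp(-cn\lambda\varphi^2+C\lambda^2).$$
For sufficiently large constants $C_0$ and $C_1$, we obtain
$$B(\zeta)=\frac1{2\pi}\sum_{K/C_0\le n\le C_0K}\ \int_{|\varphi|\le C_1/\sqrt\lambda}t_n(u)e^{\zeta/u}\,d\varphi+O(e^{K/2}).$$

*The main term.* In this range $n\operatorname{Re}u=\lambda+O(1)$, so Cond. 2 holds uniformly. Proposition 7 gives
$$t_n(u)e^{\zeta/u}=\Big(\frac{eK}n\Big)^n\exp\Big(n\big[w(\cos\varphi-1)+e^{-i\varphi}-1+i\varphi\big]+\Theta+E\Big),\tag{7}$$
where $\Theta=\frac2he^{-hn/2}(\rho-1)$. Up to $o(1)$, the term $E$ is a fixed linear combination of $1$, $\log u$, $nu$, $(nu)^2$, $\rho$ and $1/\rho$. In particular, $E=O(\lambda^2)$.

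Put $a=(n-K)/\sqrt K$ and $b=\varphi\sqrt{K\lambda}$. We have $|h^{-1}e^{-hn/2}|\le C\sqrt{K/\lambda}$ and
$$\rho=\frac Kn\exp\big(i\varphi+w(e^{i\varphi}-1)+O(\lambda^2/K)\big).$$
Hence $|\Theta|\le C(1+|a|+|b|)$, and (7) has modulus at most $\exp(K+C\lambda^2-c(a^2+b^2))$. We may thus restrict to $|a|,|b|\le\lambda^2$, at the cost of an error $\exp(K-c\lambda^4)$.

In this window, $E=E_*+o(1)$ and $\Theta=\alpha a+\beta b+o(1)$. Here $E_*$, $\alpha$ and $\beta$ depend only on $\lambda$, and $\alpha,\beta$ are bounded. So (7) equals
$$e^{K+E_*}\exp\Big(-\frac{a^2}2-(1+o(1))\frac{b^2}2+\alpha a+\beta b+o(1)\Big).$$
Summing and integrating, we find
$$B(\zeta)=\lambda^{-1/2}e^{K+E_*}\big(e^{(\alpha^2+\beta^2)/2}+o(1)\big).\qquad∎$$

*Proof of Theorem 1.* We have $|\zeta|\sim\lambda^2/2$ and $K\ge e^\lambda$. So $B$ is entire of infinite order. By Proposition 4, $\hat g$ is not differentially algebraic, and hence neither is $g$. ∎

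## 5. Applications to directed animals and invariant laws

*Proof of Theorem 2.* The set $\{x\in\mathbb C:|x|^2+|1+x|<1\}$ is convex and contains $(-1,0)$. By (1), $H$ extends analytically to it, and any algebraic differential equation for $H$ persists there. Setting $x=-1+\varepsilon$ gives $1+H=G((1-\varepsilon)^2,\varepsilon)$, to which Theorem 1 applies. ∎

*Proof of Corollary 3.* Fix a number $r$ of states. For a function of a stationary Markov chain with $r$ states, invariance under the noisy AND is expressed by polynomial equations over $\mathbb Q$ in $\varepsilon$ and the parameters of the chain. Finitely many of them suffice, by Hilbert's basis theorem.

By the Tarski–Seidenberg theorem, the set of pairs $(\varepsilon,g(\varepsilon))$ for which such an invariant law exists is semialgebraic over $\mathbb Q$. If it were infinite, $g$ would be algebraic on an interval. It would then be algebraic on $(0,1/2)$ by analyticity, contradicting Theorem 1. So the set is finite, and its points are algebraic. ∎

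## 6. Weight of the nearly triangular hulls

This section proves Proposition 7. We first turn the sum over holes into an interaction along the hull. We then expand this interaction, and evaluate the two halves of the hull separately.

### 6.1 Summing over the holes

For a word $I$ of length $|I|$, let $d(I)$ be the sup-norm distance between the starting points of its first and last steps. Its *order* is $\nu(I)=\max(1,\lfloor d(I)/4\rfloor)$. The differences between letter counts are determined by the displacement, so
$$\text{each letter occurs in }I\text{ at least }|I|/3-C\nu(I)\text{ times.}\tag{8}$$
An *arc* of a closed word of size $k$ is a cyclic factor with at most $k$ steps.

**Lemma 9.** *For small $u$ with $|\arg u|\le\pi/4$, there exist $h=u+h_2u^2+O(u^3)$ and numbers $V(I)=v_Iu+O(u^2)$, with $|V(I)|\le(C|u|)^{\nu(I)}$, such that every large good hull satisfies*
$$w_\gamma=\tilde Y^ke^{h\operatorname{area}(\gamma)}\exp\Big(\sum_{\text{arcs }I}V(I)+O(|u|^{ck})\Big).$$

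*Proof.* We use the following case of the theorem of Kotecký and Preiss [11]. Suppose that polymers are lattice cycles, that two of them can conflict only if they share a vertex, and that a cycle of size $j$ has activity at most $\kappa^j$ in modulus, with $\kappa$ small. Then the logarithm of the partition function of any finite family is $\sum_\Gamma\Phi(\Gamma)$. The sum is over the *clusters* of the family, that is, multisets with connected conflict graph, and $\Phi(\Gamma)$ is a combinatorial multiple of the product of the activities. The clusters of total size at least $j$ through a given vertex have total absolute weight at most $(C\kappa)^j$.

*Nested holes.* Let $\Xi(O)$ be the partition function of the holes lying in the open interior of a hole $O$. As in Pirogov–Sinai theory [17], give $O$ the activity
$$\hat z(O)=Y^{k(O)}X^{-\#\nabla(O)}/\Xi(O).$$
Let two holes conflict unless they are compatible or one lies in the open interior of the other. Conflicting holes have boundaries that share a vertex. Summing inside the outermost holes shows that the partition functions are unchanged.

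We claim that $|\hat z(O)|\le(2|u|)^{k(O)}$. By induction on the area, the cluster expansion applies inside $O$, and gives
$$\log\Xi(O)=\#\nabla(O)\,(-u+O(u^2))+O(|u|k(O)).$$
Since $\log X=2u+O(u^2)$ and $\operatorname{Re}u\ge|u|/\sqrt2$, the claim follows.

*Bulk and boundary terms.* Assign to each cluster, in a translation-covariant way, a triangle $\nabla$ touching one of its cycles. Let $f$ be the sum of $\Phi$ over the clusters assigned to $\nabla_0$, and put $h=\log X+f$. The clusters of sizes $1$ and $2$ give the stated expansion of $h$. By (3),
$$w_\gamma=\tilde Y^ke^{h\operatorname{area}(\gamma)}\exp\sum_\Gamma\chi(\Gamma,\gamma)\Phi(\Gamma),$$
where
$$\chi=\mathbf 1\{\text{all holes of }\Gamma\text{ are admissible}\}-\mathbf 1\{\text{the triangle of }\Gamma\text{ is inside }\gamma\}.$$

The number $\chi$ vanishes if no step of $\gamma$ touches a cycle of $\Gamma$. Otherwise, the union of these cycles being connected, the steps that touch it determine which adjacent triangles lie inside $\gamma$. So they determine $\chi$. Regard $\chi$ as a translation-invariant function of $\Gamma$ and this set of steps, extended by $0$ to the sets that never occur.

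For any word $I$, put $\Lambda(I)=\sum_\Gamma\chi(\Gamma,I)\Phi(\Gamma)$ and
$$V(I)=\Lambda(I)-\Lambda(I^-)-\Lambda({}^-I)+\Lambda({}^-I^-),$$
where a minus sign removes the last or the first step. Only clusters touching both end steps contribute to $V(I)$, which gives the stated estimates.

In a good word, two steps at spatial distance $d$ are at cyclic distance at most $C(d+\eta k)$. So the steps touching a cluster of size at most $\eta k$ lie in one arc. The contributions of this cluster to $\sum_IV(I)$ then telescope to $\chi(\Gamma,\gamma)\Phi(\Gamma)$. Larger clusters contribute $O(k^2(C|u|)^{\eta k})$. ∎

From now on, Cond. 2 holds and $Q=e^{-h}$, so that $|Q|^n$ is comparable to $|u|$. Give each step of a marked word a weight $\omega$, depending on its midpoint:

| | $\mathsf U$ | $\mathsf D$ | $\mathsf L$ |
|---|---|---|---|
| left part | $Q^x$ | $1$ | $\tilde YQ^{-x}$ |
| right part | $\tilde YQ^{-y}$ | $1$ | $Q^y$ |

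By (5) and (6),
$$\tilde Y^ke^{h\operatorname{area}}=\tilde Y^ne^{hn^2/2}\prod\omega .\tag{9}$$

### 6.2 Syllables

An *arch* is a word $\mathsf D\cdots\mathsf L$ that first returns to its initial abscissa at its end. A word that never goes to the left of its starting point factors uniquely into letters $\mathsf U$, letters $\mathsf D$ and arches. An arch is *short* if it ends lower than it starts, that is, if $\#\mathsf U<\#\mathsf D=\#\mathsf L$.

The *left syllables* are $\mathsf U$, $\mathsf D$ and the short arches. A *left tail* is either empty, or a word of the above kind that begins with an arch that is not short and satisfies $\#\mathsf D\le2\#\mathsf L$. Reading backwards and exchanging $\mathsf U$ with $\mathsf L$ defines right syllables and right tails.

**Lemma 10.** *In a marked hull, the word before the marked step is, in a unique way, a sequence of left syllables followed by a left tail. The symmetric statement holds after the marked step.*

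*Proof.* The word stays in $x\ge0$, so it factors as above. Suppose that its first arch that is not short goes from $(x,y)$ to $(x,y')$. By simplicity $y'>y$, and the arch and the vertical segment between these points bound a region.

The next step, if there is one, is a $\mathsf D$, because $\mathsf{LU}$ is excluded. It enters that region. The rest of the word cannot touch the arch or go to the left of $x$, so it stays in the closed region. From the start of the arch onwards, the displacement $\#\mathsf D-\#\mathsf L$ is thus at most the width of the arch, which is at most $\#\mathsf L$. ∎

Let $\mathcal F_n$ be the set of all closed words from the origin, simple or not, with a marked crossing of index $n$ and a factorization as in Lemma 10. The two tails and the marked step together count as one syllable, the *core*. The positions between consecutive syllables, including the base point, are the *joints*.

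### 6.3 Blocks

Call an arc $I$ *forbidden* in two cases: if $|I|\ge2$ and $d(I)=0$, or if $I=\mathsf{LU}$ and $I$ does not straddle the base point. For $\gamma\in\mathcal F_n$ and a set $S$ of joints, put
$$F_S=\prod_{I\text{ straddling no joint of }S}\mathbf 1\{I\text{ is not forbidden}\}\,e^{V(I)},\qquad J_S=\sum_{S'\supseteq S}(-1)^{|S'\setminus S|}F_{S'} .$$
Then $F_\emptyset=\sum_SJ_S$.

If $S$ cuts $\gamma$ into *blocks* of at most $k$ steps, then $J_S=\prod_vJ(v)$ over the blocks. Here $J(v)$ is the same alternating sum, taken over the joints inside $v$.

Let $\nu(v)$ be the least total order of a family of arcs of $v$ that straddles all the joints inside $v$, forbidden arcs being given order $0$. Define $\nu_S$ in the same way, for the joints outside $S$.

**Lemma 11.** *We have $|J(v)|\le C^{|v|}|u|^{\nu(v)}$ and $|J_S|\le C^k|u|^{\nu_S}$.*

*Proof.* Multiply each $V(I)$ by $\tau^{\nu(I)}$. In a product that does not vanish, the arcs with a given first step have their last steps at distinct vertices. So for $|\tau|=c/|u|$, each product is at most exponential in the length, and so is the alternating sum.

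Now expand the exponentials, and write each indicator as $1-\mathbf 1\{I\text{ is forbidden}\}$. The alternating sum keeps only the terms whose arcs straddle every joint concerned. It therefore vanishes at $\tau=0$ to order $\nu(v)$, respectively $\nu_S$. These orders are at most the length, and Schwarz's lemma concludes. ∎

Put $\ell=n/1000$. If all blocks have at most $\ell$ steps, they are of four kinds. For each kind we declare some letters *rare*:

| Block | Rare letters |
|---|---|
| the *middle block*, which contains the core | $\mathsf U,\mathsf L$ |
| the *base block*, which straddles the base point, if there is one | $\mathsf D$ |
| a *left block*, made of left syllables | $\mathsf L$ |
| a *right block*, made of right syllables | $\mathsf U$ |

If a block $v$ has $m(v)$ rare letters and $|v|\ge2$, then
$$|v|\le C\big(\nu(v)+m(v)\big).\tag{10}$$
Indeed, at least a quarter of the letters of any syllable of length at least $2$ are rare. Every one-letter syllable is covered by a minimal family of arcs realizing $\nu(v)$, and such a family covers each step at most twice. We bound the lengths of its arcs as follows.

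- For arcs of positive order, use (8).
- A forbidden arc with $d(I)=0$ contains each letter at least $|I|/4$ times.
- A forbidden $\mathsf{LU}$ contains a rare letter or meets an arch.

For a good marked word, the same argument applies to blocks of any length, with wrong letters in place of rare ones. This is because an arc of $\mathsf U^k\mathsf D^k\mathsf L^k$ misses a letter, and because the inequality defining tails confines the core to the middle third of the word. Hence, for $\eta$ small enough,
$$\nu_S\ge cn\quad\text{if }S=\emptyset\text{ or some block is longer than }\ell.\tag{11}$$

**Lemma 12.** *Let $\Sigma_n$ be the sum of $\pm J_S\prod\omega$ over all $\gamma\in\mathcal F_n$ and all $S$ whose blocks have at most $\ell$ steps. This sum converges absolutely, and*
$$t_n=\tilde Y^ne^{hn^2/2}\big(\Sigma_n+O(|u|^{cn})\big).$$

*Proof.* A good word has positive area, and any self-intersection in it occurs within an arc. So $F_\emptyset=0$ unless the word is a hull. Good marked words of $\mathcal F_n$ have $|\omega|\le1$, and there are at most $C^n$ pairs $(\gamma,S)$ for them. By Lemmas 9–11, (9) and (11), the formula holds with $\Sigma_n$ restricted to good marked words.

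It remains to bound the other terms. In any term of $\Sigma_n$, the left part stays in $0\le x\le0.51n$, and symmetrically on the right. Each left $\mathsf L$ and each right $\mathsf U$ thus has $|\omega|\le|u|^{0.4}$. By (5), the terms of size $k$ total at most $C^k|u|^{0.4(k-n)}$.

Fix $\eta_1$ much smaller than $\eta$. The terms with $k-n\ge\eta_1n$ total $O(|u|^{cn})$. So do those with at least $\eta_1n$ left steps $\mathsf U$ at abscissa $x\ge\eta_1n$, because they carry a factor $|Q|^{\eta_1^2n^2}$. The same holds on the right. Every remaining word is a good marked word. ∎

### 6.4 One half of the hull

Let $Z(x,y)$ be the sum of $\prod J(v)\prod\omega$ over the sequences of left blocks, each of at most $\ell$ steps, leading from the origin to $(x,y)$. Write $(Q)_i=\prod_{j=1}^i(1-Q^j)$.

**Lemma 13.** *There are constants $c_0',\dots,c_3'$ for which*
$$Z_*=\frac1{(Q)_\infty}\exp\Big(\frac1he^{-hn/2}(\rho-1)+c_0'+c_1'hn+c_2'\rho+\frac{c_3'}\rho\Big)$$
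*has the following property. If $|x-n/2|$ and $|y-n/2|$ are at most $r\le3\ell$, then $|Z(x,y)|\le C^{r+1}|Z_*|$. If moreover $r$ is bounded, then $Z(x,y)/Z_*\to1$.*

*Proof.* *Step 1: a recursion.* For a left block $v$, let $\omega(v)$ be its weight when started at abscissa $0$. Put
$$A_d(z)=\sum_{v:\ \#\mathsf D-\#\mathsf L=d}J(v)\,\omega(v)\,z^{\#\mathsf U-\#\mathsf L},\qquad d\ge0 .$$
With $z_j=sQ^j$, the series $Z_x(s)=\sum_yZ(x,y)s^{x+y}$ satisfy
$$Z_x=\mathbf 1_{x=0}+\sum_{d=0}^xA_d(z_{x-d})Z_{x-d}.$$

On the annulus $|u|^{0.51}\le|z|\le2$, each $\mathsf L$ contributes at most $|u|^{0.4}$ to a term of $A_d$. By Lemma 11 and (10), the blocks other than $\mathsf U$ and $\mathsf D$ total $O(|u|^{0.4})$, and those longer than a suitable constant total $O(|u|^2)$. Both bounds remain true with an extra weight $C^d$. In particular, $Z_x(s)$ converges absolutely on $|s|=1/2$.

On a smaller annulus $c|u|^{1/2}\le|z|\le2$, call a function *regular* if it has the form
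$$u\,R(z)+\kappa\,(u/z)^2+O(|u|^{5/4}),$$
with a polynomial $R$ and a constant $\kappa$ independent of $u$ and $n$. A fixed block with $i$ letters $\mathsf U$ and $j$ letters $\mathsf L$ contributes $\tilde Y^jz^{i-j}(\kappa_0+\kappa_1u+O(u^2))$. If it has several syllables and $ij=0$, then it has no forbidden arc, so $\kappa_0=0$. Hence all blocks other than $\mathsf U$, $\mathsf D$ and $\mathsf{DL}$ give regular terms, and
$$A_0-z-\tilde Y/z,\qquad A_1-1,\qquad A_d\ \ (d\ge2)$$
are regular.

*Step 2: isolating the poles.* By Rouché's theorem, $b(z)=1-A_0(z)$ has a single zero $z_*$ in the larger annulus, and $z_*=1+\kappa_*u+O(|u|^{5/4})$ for a constant $\kappa_*$. Write $b(z)=(1-z/z_*)\beta(z)$. Then $\beta=1+O(|u|^{0.4})$, and $\log\beta+\tilde Y/z$ is regular. Both facts follow by division away from $z=1$, and by the maximum principle near $z=1$.

The functions $N_x=Z_x\prod_{j=0}^xb(z_j)$ satisfy $N_0=1$ and
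$$N_x=\sum_{d=1}^xA_d(z_{x-d})\prod_{x-d<j<x}b(z_j)\ N_{x-d}.$$
By induction, $N_x/N_{x-1}=1+O(|u|^{0.4})$. Substituting this back shows that $N_x/N_{x-1}-1$ is a regular function of $z_x$, with the same $R$ and $\kappa$ for all $x\ge C$. Therefore
$$Z_x(s)=\frac{M_x(s)}{\prod_{j=0}^x(1-sQ^j/z_*)},\qquad M_x=\frac{N_x}{\prod_{j=0}^x\beta(z_j)} .$$
The function $M_x$ is holomorphic and has no zero on $1/4\le|s|\le2$. There it satisfies $M_x/M_{x-1}=1+O(|u|^{0.4})$, and so $|\log M_x|\le Cn|u|^{0.4}$.

For $x=n/2+O(1)$, the value $\log M_x(z_*)$ is the sum over $j\le x$ of $\tilde Y/z_j$ and of regular terms. Summing the geometric series, and using $n|u|^{5/4}\to0$, we get constants $\kappa_2,\kappa_3,\kappa_4$ such that
$$\log M_x(z_*)=\frac{\tilde Ye^{hn/2}}h+\kappa_2+\kappa_3hn+\kappa_4\rho+o(1).\tag{12}$$

*Step 3: extracting the coefficient.* Put $m=x+y$. In Cauchy's formula for the coefficient of $s^m$, move the contour from $|s|=1/2$ to a circle of radius about $3/2$ passing midway between two consecutive poles $z_*Q^{-i}$. On that circle $|Z_x|\le e^{C/|h|}$, by the inequality $|1-t|\ge|1-|t||$. Since $1/|h|=o(n)$, its contribution is $O(e^{-cn})$. The residues give
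$$Z(x,y)=z_*^{-m}\sum_{0\le i\le i_1}\frac{(-1)^iQ^{im+i(i+1)/2}}{(Q)_i\,(Q)_{x-i}}\,M_x(z_*Q^{-i})+O(e^{-cn}),\qquad i_1\asymp1/|h| .$$

In this sum we have:

- $|(Q)_i|\ge(c|h|)^i\,i!$;
- $(Q)_x/(Q)_{x-i}=e^{o(1)i}$;
- $M_x(z_*Q^{-i})/M_x(z_*)=e^{o(1)i}$, by Cauchy's estimate for $\log M_x$.

After factoring out $z_*^{-m}M_x(z_*)/(Q)_x$, the $i$th term is thus bounded by $(C|Q^m/h|)^i/i!$. The sum is at most $\exp(Ce^{2|h|r})\le C^{r+1}$, since $e^{2|h|r}\le1+r$ on $[0,3\ell]$ by convexity. For bounded $r$ it equals $\exp(-Q^n/h)+o(1)$, by dominated convergence. Note that $-Q^n/h=1/\rho+o(1)$ is bounded.

The factor $z_*^{-m}M_x(z_*)/(Q)_x$ has modulus $e^{o(n)}$, so the error $O(e^{-cn})$ is negligible. This factor changes by $1+o(1)$ when $x$ or $y$ changes by $1$. For bounded $r$, it is evaluated by (12) together with
$$\frac{(Q)_\infty}{(Q)_x}=\exp\Big(-\frac{e^{-hn/2}}h-\frac{e^{-hn}}{4h}+o(1)\Big),\qquad z_*^{-m}=e^{-\kappa_*hn+o(1)} .$$
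This gives both assertions. ∎

### 6.5 Proof of Proposition 7

In $\Sigma_n$, fix the middle block $v$ and the base block $v'$, which may be empty. The sums over the left blocks and over the right blocks are then independent, and they are exchanged by the symmetry.

Suppose that the left blocks start at abscissa $x_1\ge0$ and have total displacement $(x,y)$. Their sum is $Q^{x_1(x+y)}Z(x,y)$, and Lemma 13 applies with $r\le|v|+|v'|+2$.

Each rare letter of $v$ has weight at most $|u|^{0.4}$, since $v$ lies within $\ell+2$ of $(n/2,n/2)$. Each $\mathsf D$ in the left part of $v'$ either is matched by an $\mathsf L$, or adds $1$ to $x_1$ and so brings a factor $Q^{x+y}$. In both cases it costs a factor at most $|u|^{0.4}$. The same holds on the right.

By Lemma 11 and (10), the pair $(v,v')$ therefore contributes at most
$$(C|u|^c)^{|v|+|v'|}\,|Z_*|^2,$$
unless $v=\mathsf D$ and $v'$ is empty. These contributions add up to $o(|Z_*|^2)$.

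There is exactly one position for a crossing $\mathsf D$ of index $n$, and $J(\mathsf D)=1+O(u)$. So
$$\Sigma_n=Z_*^2\,(1+o(1)).$$
Finally, the classical estimate $(Q)_\infty^{-2}\sim\frac h{2\pi}e^{\pi^2/(3h)}$ and Lemma 12 give Proposition 7. ∎
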